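\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\hat{h}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Integral points on elliptic curves and positive parts of local heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11G50, 11R29.}
\keywords{Elliptic curves, integral points, local heights.}

\begin{abstract}
We give a short proof of the theorem of Helfgott and Venkatesh on the number of
$S$-integral points of bounded height on an elliptic curve over a number field.
It rests on a single inequality for the positive parts of local heights, valid
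at every place after a cut into six pieces. It needs no lower bound for the
canonical height and no bound on torsion. The resulting estimate is slightly
stronger than the original.
\end{abstract}
\maketitle

\section{Introduction}
We give a short proof of the main counting theorem of Helfgott and Venkatesh
(\cite{HV}, Thm.\ 3.8), the source of their bounds on $3$-torsion in class
groups and on the number of elliptic curves of given conductor. The proof
covers all number fields and all types of reduction. It uses the textbook
formulas for local heights and, like the original, the packing bound of
Kabatiansky and Levenshtein, in terms of which the theorem is stated.

\subsection{Points of bounded height}
Let $E$ be an elliptic curve of rank $r$ over a number field $K$ of degree $d$,
given by an integral Weierstrass equation. Let $S$ be a set of $s$ places that
contains the infinite places and the primes dividing the discriminant. The
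theorem in question says that, for $h_0\geq 1$, $t\in[0,1]$ and small
$\epsilon>0$, the number of $S$-integral points of canonical height at most
$h_0$ is
\begin{equation}\label{eq:HV}
O_{\epsilon,d}\left(C^s\epsilon^{-2(s+d)}s^d(1+\log h_0)^2\,
e^{tdh_0+(\beta(t)+\epsilon)r}\right).
\end{equation}
Here $C$ is absolute and $\beta$ is the packing exponent defined in
\eqref{eq:beta}. We shall prove this with the factor in front of the
exponential reduced to $(200/\epsilon)^s(1+\log h_0)$; see Thm.\ \ref{thm:main}.

\subsection{The method}
As in \cite{HV}, we sort the points into classes within which they are far
apart in the Mordell--Weil lattice. The difficulty is that a local height
$\lambda_v$ can be very negative when $|j(E)|_v$ is large. In \cite{HV} it is
met by following $\lambda_v$, whatever its sign, to relative precision
$\epsilon$. This takes a partition of $E(K_v)$ depending on $\epsilon$, with a
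long analysis at the infinite places. One must then cover the set of vectors
$(\lambda_v(P))_v$ by small balls. Counting the balls requires Silverman's
lower bound for the canonical height \cite{Si3} and an estimate from \cite{GS}
for the negative local heights. Finally, torsion is bounded by Merel's theorem.

All of these steps can be dropped, for two reasons.

First, the negative local heights of an integral point can be discarded. Write
$\lambda_v^+=\max(\lambda_v,0)$. We cut $E(K_v)$ into six pieces, on each of
which
\[
\lambda_v(P-Q)\geq\min(\lambda_v^+(P),\lambda_v^+(Q))-O(1),
\]
with no error at the finite places. Passing from $\lambda_v(P)$ to
$\lambda_v^+(P)$ can only increase the sum that gives $\hh(P)$, and a lower
bound for that sum is all we need. In particular, the vectors of local heights
of $P$ and $Q$ need not be close. It is enough that they have a common minorant
of about the right size, and the pigeonhole principle provides one.

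Second, the congruence used in \cite{HV} to widen angles can do more. Enlarging
its modulus by a bounded factor absorbs the error $O(1)$ above, and also leaves
at most one point of height less than $1$ in each class. Thus torsion points and
other small points need no separate theory.

\subsection{Relation to other work}
The repulsion of integral points was exploited by Silverman \cite{Si4} and, by
means of local heights, by Gross and Silverman \cite{GS}. The use of the
Kabatiansky--Levenshtein bound comes from \cite{He} and \cite{HV}, and that of
an auxiliary congruence from \cite{HV}. Making $\lambda_v(P-Q)$ non-negative by
a pigeonhole argument is familiar from lower bounds for the canonical height
(\cite{Si3}, \cite{HS}). Lemma \ref{lem:mahler} is Mahler's classical device
from diophantine approximation (cf.\ \cite{BG}, \S 6.4). Our contribution is
Lemma \ref{lem:local} and the way these tools are combined in Prop.\
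\ref{prop:gap}.

Helfgott and Venkatesh remark that their proof can be shortened at the cost of
a factor of about $(1+m)^m$, where $m$ is the number of places of potentially
multiplicative reduction; no such factor arises here. The function-field
version in \cite{Se} follows their original argument. Amoyal \cite{Am} has
recently obtained bounds of a different shape from the uniform Mordell--Lang
theorem.

The exponent for $3$-torsion in \cite{HV} has since been lowered; see, e.g.,
\cite{EV} and \cite{CK}. We recall in \S\ref{sec:three} how it follows from the
counting theorem, but that section plays no part in the proof.

\section{Notation and preliminaries}
\subsection{Number fields and their places}
Let $K$ be a number field of degree $d$. For a place $v$ of $K$ above a place
$p\leq\infty$ of $\Q$, let $|\cdot|_v$ be the absolute value on $\overline{K_v}$
extending $|\cdot|_p$, and let $d_v=[K_v:\Q_p]$. Put $\gamma_v=1$ if $v$ is
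infinite and $\gamma_v=0$ otherwise. Then
\[
\sum_v d_v\gamma_v=d,\qquad |a+b|_v\leq 2^{\gamma_v}\max(|a|_v,|b|_v).
\]
The symbol $O(\gamma_v)$ stands for a quantity that is bounded by an absolute
constant if $v$ is infinite, and is zero if $v$ is finite.

\subsection{Elliptic curves}
Throughout, $E$ is an elliptic curve given by a Weierstrass equation with
coefficients in the ring of integers of $K$, and $S$ is a finite set of places
containing the infinite places and the primes dividing the discriminant. We
put $s=\#S$ and $r=\rank E(K)$, and write $E(K,S)$ for the set of points
$P\neq O$ of $E(K)$ with $S$-integral coordinates. The canonical height $\hh$ is
normalized so that $\hh(P)-\frac12h(x(P))$ is bounded on $E$, where $h$ is the
absolute logarithmic height. It is the square of a Euclidean norm on
$E(K)\otimes\R\cong\R^r$; we write $\langle\cdot,\cdot\rangle$ for the inner
product.

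We need three standard facts on the local heights
$\lambda_v:E(K_v)\setminus\{O\}\to\R$.

\smallskip
(H1) (\cite{Si2}, Thms.\ VI.1.1 and VI.2.1.) The function $\lambda_v$ is even,
does not depend on the Weierstrass equation, and is compatible with finite
extensions of $K_v$. For $P\in E(K)\setminus\{O\}$,
\[
d\,\hh(P)=\sum_v d_v\lambda_v(P).
\]

(H2) (\cite{Si2}, Thm.\ VI.4.1; \cite{Si1}, \S IV.3 and \S VII.2.) Let $v$ be
finite, and let $L/K_v$ be a finite extension with uniformizer $\pi$ and residue
field $\mathbb{F}_N$. Suppose $E$ is given over $L$ by an integral equation with
unit discriminant. Then $\lambda_v(P)=\frac12\log\max(1,|x(P)|_v)$, and this is
a non-negative integer multiple of $\log|\pi|_v^{-1}$. For each integer
$k\geq1$, the set
\[
E_k(L)=\{O\}\cup\{P\in E(L)\setminus\{O\}:\lambda_v(P)\geq k\log|\pi|_v^{-1}\}
\]
is a subgroup of $E(L)$, of index $\#\tilde E(\mathbb{F}_N)\,N^{k-1}\leq 3N^k$.
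Such an $L$ and such an equation exist whenever $|j(E)|_v\leq1$
(\cite{Si1}, Prop.\ VII.5.5).

\smallskip
(H3) (\cite{Si2}, Thms.\ V.1.1, V.5.3, VI.3.4 and VI.4.2.) Let $v$ be infinite,
or let $|j(E)|_v>1$. Over a finite extension $L$ of $K_v$, there is an
isomorphism of groups $E(L)\cong L^*/q^{\Z}$ with $0<|q|_v<1$. If $v$ is
infinite, we take $L=\C$ and $q=e^{2\pi i\tau}$ with $\tau$ in the standard
fundamental domain, so that $|q|_v\leq e^{-\pi\sqrt3}$. If $P\neq O$ has
parameter $u\in L^*$, with $|u|_v=|q|_v^{\theta}$, then
\[
\lambda_v(P)=\ell B_2(\theta)-\log|1-u|_v-\sum_{n\geq1}\log|(1-q^nu)(1-q^nu^{-1})|_v,
\]
where $\ell=\frac12\log|q|_v^{-1}>0$ and $B_2(\theta)=\theta^2-\theta+\frac16$.

\smallskip
If $0\leq\theta\leq\frac12$ in (H3), then $|q^nu^{\pm1}|_v\leq|q|_v^{n-1/2}$ for
all $n\geq1$, and hence
\begin{equation}\label{eq:tate}
\lambda_v(P)=\ell B_2(\theta)-\log|1-u|_v+O(\gamma_v).
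\end{equation}

\section{Counting integral points}
\subsection{Repulsion at a single place}
The following lemma contains all the local analysis that we need.

\begin{lem}\label{lem:local}
There is an absolute constant $c>0$ with the following property. For every
place $v$, the set $E(K_v)\setminus\{O\}$ can be partitioned into at most six
pieces so that, for distinct $P_1,P_2$ in the same piece,
\[
\lambda_v(P_1-P_2)\geq\min(\lambda_v^+(P_1),\lambda_v^+(P_2))-c\gamma_v .
\]
\end{lem}

\begin{proof}
Put $P_0=P_1-P_2$. If $v$ is finite and $|j(E)|_v\leq 1$, one piece is enough:
by (H2), $\lambda_v$ is non-negative and the sets $E_k(L)$ are groups.

In all other cases (H3) applies; we drop the subscript $v$. Give each point a
parameter with $-\frac12\leq\theta<\frac12$, and sort the points by the value of
$\lfloor6\theta\rfloor$. Let $P_1,P_2$ lie in the same piece, with parameters
$u_1,u_2$ and exponents $\theta_1,\theta_2$. Since $\lambda$ is even, we may
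negate both points (inverting their parameters) and we may exchange them. We can
therefore assume that
\[
0\leq\theta_2\leq\theta_1\leq\tfrac12,\qquad
\theta_0:=\theta_1-\theta_2\leq\tfrac16 .
\]
The point $P_0$ has parameter $u_0=u_1/u_2$ and exponent $\theta_0$, so
\eqref{eq:tate} holds for all three points. Now $|u_0|\leq1$, whence
$|1-u_0|\leq2^\gamma$. Moreover, $B_2$ decreases on $[0,\frac12]$ and
$B_2(\frac16)>0$. Thus
\begin{equation}\label{eq:pos}
\lambda(P_0)\geq\ell B_2(\theta_0)-O(\gamma)\geq\max(0,\ell B_2(\theta_1))-O(\gamma).
\end{equation}
In particular $\lambda(P_0)\geq-O(\gamma)$, and it remains to show that
\begin{equation}\label{eq:min}
\lambda(P_0)\geq\min(\lambda(P_1),\lambda(P_2))-O(\gamma).
\end{equation}

If $|u_1|<2^{-\gamma}$, then $|1-u_1|\geq2^{-\gamma}$. Hence
$\lambda(P_1)\leq\ell B_2(\theta_1)+O(\gamma)$, and \eqref{eq:min} follows from
\eqref{eq:pos}.

If $|u_1|\geq2^{-\gamma}$, then, for $i=0,1,2$, we have
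$0\leq\ell\theta_i\leq\ell\theta_1=\frac12\log|u_1|^{-1}=O(\gamma)$, and so
\[
\lambda(P_i)=\ell/6-\log|1-u_i|+O(\gamma).
\]
The identity $1-u_0=(1-u_1)-u_0(1-u_2)$ gives
$|1-u_0|\leq2^\gamma\max(|1-u_1|,|1-u_2|)$, and \eqref{eq:min} follows again.
\end{proof}

\subsection{Sorting and packing}
To add up the local inequalities, we need the minimum in Lemma \ref{lem:local}
to lose little in total. This is arranged by rounding down.

\begin{lem}\label{lem:mahler}
Let $n\geq1$ be an integer, and let $M$ be the set of tuples $(m_v)_{v\in S}$ of
non-negative integers with sum $(n-1)s$. Then $\#M\leq(en)^s$. If $a_v\geq0$
$(v\in S)$ and $0\leq H\leq\sum_{v\in S}a_v$, then there is a tuple in $M$ such
that
\[
a_v\geq\frac{m_v}{ns}H\qquad\text{for all }v\in S.
\]
\end{lem}

\begin{proof}
We have $\#M=\binom{ns-1}{s-1}\leq\binom{ns}{s}\leq(en)^s$. If $H=0$, any tuple
will do. Otherwise the integers $\lfloor nsa_v/H\rfloor\geq0$ have sum at least
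$ns-s$, and we lower them until their sum is exactly $ns-s$.
\end{proof}

\begin{prop}\label{prop:gap}
Let $n\geq1$ be an integer and let $X\geq0$. Then $E(K,S)$ can be partitioned
into $O_d\big((12en)^se^{dX}\big)$ classes so that, for distinct $P,Q$ in the
same class,
\begin{equation}\label{eq:gap}
\hh(P-Q)\geq\Big(1-\frac1n\Big)\min(\hh(P),\hh(Q))+X .
\end{equation}
\end{prop}

\begin{proof}
Since $S$ has fewer than $s$ finite places, one of the first $s$ rational
primes, say $p$, lies below no place of $S$. By Chebyshev's estimate,
$p\ll s^2$. Let $w$ be a place above $p$, with residue field of size $N$; then
$N\leq p^d\ll_d2^s$. Let $k\geq1$ be the least integer with
$N^k\geq e^{d(X+c)}$, where $c$ is as in Lemma \ref{lem:local}. By (H2), the
subgroup $E_k(K_w)$ has index at most $3Ne^{d(X+c)}\ll_d2^se^{dX}$ in $E(K_w)$,
and its non-zero points $R$ satisfy
\begin{equation}\label{eq:aux}
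d_w\lambda_w(R)\geq k\log N\geq d(X+c).
\end{equation}

Let $P\in E(K,S)$. By (H2), $\lambda_v(P)=0$ for $v\notin S$, and so
$d\,\hh(P)\leq\sum_{v\in S}d_v\lambda_v^+(P)$. By Lemma \ref{lem:mahler}, we can
choose for $P$ a tuple in $M$ such that
\begin{equation}\label{eq:type}
d_v\lambda_v^+(P)\geq\frac{m_v}{ns}\,d\,\hh(P)\qquad\text{for all }v\in S.
\end{equation}
Put two points in the same class if they have the same tuple, lie in the same
piece of Lemma \ref{lem:local} for each $v\in S$, and lie in the same coset of
$E_k(K_w)$. The number of classes is $\ll_d(en)^s\cdot6^s\cdot2^se^{dX}$.

Let $P\neq Q$ lie in one class, and put $b=\min(\hh(P),\hh(Q))$. For $v\in S$,
Lemma \ref{lem:local} and \eqref{eq:type} give
\[
d_v\lambda_v(P-Q)\geq\frac{m_v}{ns}\,db-cd_v\gamma_v .
\]
At $w$ we have \eqref{eq:aux} with $R=P-Q$. At all remaining places
$\lambda_v(P-Q)\geq0$, by (H2). Summing over all places, we obtain
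\[
d\,\hh(P-Q)\geq\Big(1-\frac1n\Big)db-cd+d(X+c). \qedhere
\]
\end{proof}

We now recall the packing bound. For $0\leq\xi<1$, put $\sigma=\sqrt{1-\xi^2}$
and
\begin{equation}\label{eq:beta}
\Phi(\xi)=\frac{1+\sigma}{2\sigma}\log\frac{1+\sigma}{2\sigma}
-\frac{1-\sigma}{2\sigma}\log\frac{1-\sigma}{2\sigma},
\qquad \beta(t)=\Phi\Big(\frac{1-t}{2}\Big),
\end{equation}
with $0\log0=0$. For $\xi=\frac{1-t}{2}$ we have
$\sigma=\frac12\sqrt{(1+t)(3-t)}$, so $\beta$ is the function of \cite{HV}. The
function $\Phi$ is continuous, and, for $0<\xi\leq\frac35$,
\begin{equation}\label{eq:lip}
0<\Phi'(\xi)=\frac{\xi}{\sigma^3}\log\frac{1+\sigma}{\xi}
\leq\Big(\frac54\Big)^3\xi\log\frac2\xi\leq\Big(\frac54\Big)^3\frac2e<2 .
\end{equation}

\begin{prop}[Kabatiansky--Levenshtein]\label{prop:kl}
Fix $0<\xi<1$ and $\delta>0$. A family of unit vectors in $\R^r$ with pairwise
inner products at most $\xi$ has
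$O_{\xi,\delta}\big(e^{(\Phi(\xi)+\delta)r}\big)$ members.
\end{prop}

\begin{proof}
See \cite{KL}, or \cite{CS}, Ch.\ 9.
\end{proof}

\subsection{The bound}
It remains to turn the distances in \eqref{eq:gap} into angles.

\begin{thm}\label{thm:main}
Let $E$ be an elliptic curve of rank $r$ over a number field $K$ of degree $d$,
given by a Weierstrass equation with integral coefficients. Let $S$ be a set of
$s$ places of $K$ containing the infinite places and the primes dividing the
discriminant. Then, for all $h_0\geq1$, $t\in[0,1]$ and
$0<\epsilon\leq\frac14$,
\[
\#\{P\in E(K,S):\hh(P)\leq h_0\}\ll_{\epsilon,d}
\Big(\frac{200}{\epsilon}\Big)^s(1+\log h_0)\,e^{tdh_0+(\beta(t)+\epsilon)r}.
\]
In particular, the bound \eqref{eq:HV} holds.
\end{thm}

\begin{proof}
Let $n=\lceil5/\epsilon\rceil$ and $\delta=1/n$, so that
$20\leq n\leq6/\epsilon$. Apply Prop.\ \ref{prop:gap} with $X=th_0+4$. There are
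$O_d\big((200/\epsilon)^se^{tdh_0}\big)$ classes. It suffices to show that each
of them has $O_\epsilon\big((1+\log h_0)e^{(\beta(t)+\epsilon)r}\big)$ points of
height at most $h_0$.

Fix a class. It contains at most one point of height less than $1$, since two
such points would give $\hh(P-Q)\leq2\hh(P)+2\hh(Q)<4$, against \eqref{eq:gap}.
Its points with $1\leq\hh(P)\leq h_0$ fall into $O_\epsilon(1+\log h_0)$ shells
of the form $(1+\delta)^i\leq\hh(P)<(1+\delta)^{i+1}$.

Let $P\neq Q$ be two of these points in the same shell, with heights $a\geq b$.
Then $a\leq h_0$ and $a\leq(1+\delta)b$. By \eqref{eq:gap},
\[
2\langle P,Q\rangle=a+b-\hh(P-Q)\leq(1-t)a+\delta b\leq(1-t+2\delta)\sqrt{ab}.
\]
Thus the unit vectors $P/\hh(P)^{1/2}$ coming from one shell have pairwise inner
products at most $\frac{1-t}2+\delta$. Round this number up to an integer
multiple $\xi$ of $\delta$. Then $0<\xi\leq\frac{1-t}2+2\delta\leq\frac35$, and
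so $\Phi(\xi)\leq\beta(t)+4\delta$ by \eqref{eq:lip}. For given $\epsilon$ there
are only finitely many possible $\xi$. Hence Prop.\ \ref{prop:kl} bounds the
number of points in the shell by
$O_\epsilon\big(e^{(\beta(t)+5\delta)r}\big)$, uniformly in $t$. Since
$5\delta\leq\epsilon$, the theorem follows.
\end{proof}

\section{Mordell curves and $3$-torsion}\label{sec:three}
The following application and its proof are due to Helfgott and Venkatesh
(\cite{HV}, Thm.\ 4.2); we merely replace their iteration by a fixed choice of
$t$. Write $h_3(k)$ for the size of the $3$-torsion of the class group of
$\Q(\sqrt k)$, and $\omega(k)$ for the number of primes dividing $k$. By
$3$-descent (\cite{Fo}, Prop.\ 2), for every non-zero integer $k$, the curve
$y^2=x^3+k$ has rank over $\Q$ at most
\begin{equation}\label{eq:descent}
2\log_3h_3(k)+O(1+\omega(k)).
\end{equation}

\begin{thm}
If $-D<0$ is a fundamental discriminant, then
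$h_3(-D)\ll_\epsilon D^{\rho+\epsilon}$ for every $\epsilon>0$, where
\[
\rho=\min_{0\leq t\leq1}\frac{(1+t)/4}{1-2\beta(t)/\log3}=0.44178\dotsc
\]
\end{thm}

\begin{proof}
By Minkowski's bound, a class of order $3$ contains an integral ideal
$\mathfrak a$ of norm $m\leq D^{1/2}$. Write
$\mathfrak a^3=\big(\frac12(y+z\sqrt{-D})\big)$ with $y,z\in\Z$. The pair
$(y,z)$ determines $\mathfrak a$, and $y^2+Dz^2=4m^3$. If $z$ were $0$, we would
have $\mathfrak a=\bar{\mathfrak a}$, and $\mathfrak a^2$ would be principal.
Hence $0<|z|\leq2D^{1/4}$.

Fix $z$ and put $k=-16Dz^2$. Then $P=(4m,4y)$ is an integral point on
$Y^2=X^3+k$, and $|k|\leq(4m)^3$. Over $\overline{\Q}$, dividing $X$ by
$k^{1/3}$ and $Y$ by $k^{1/2}$ takes this curve to the fixed curve $Y^2=X^3+1$.
Therefore
\[
\hh(P)=\tfrac16h\big((4m)^3/k\big)+O(1)\leq\tfrac14\log D+O(1).
\]
Apply Thm.\ \ref{thm:main} with $S=\{\infty\}\cup\{p:p\mid6k\}$, noting that
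$s=o(\log D)$. Using \eqref{eq:descent} and $h_3(k)=h_3(-D)$, and summing over
$z$, we find that, for every $t\in[0,1]$ and all small $\epsilon$,
\[
h_3(-D)\ll_\epsilon D^{(1+t)/4+\epsilon}\,h_3(-D)^{2(\beta(t)+\epsilon)/\log3}.
\]
Since $\beta(t)\leq\beta(0)=0.2782\dotsc$, the exponent of $h_3(-D)$ on the
right is less than $1$. We solve for $h_3(-D)$ and choose the best $t$.
\end{proof}

\begin{Rem}
Real quadratic fields follow by Scholz's reflection principle. The bound in
\cite{HV}, Thm.\ 4.5, on the number of elliptic curves of given conductor, and
the other corollaries in that paper, use the local analysis there only through
\eqref{eq:HV}. Their deductions therefore apply without change.
\end{Rem}

\end{document}
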